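# The distribution of a random diagonal of a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a uniform random permutation. For every matrix $(a_{ij})$ and every symmetric norm $X$, we determine the distribution of $\|(a_{i\pi(i)})_i\|_X$ up to absolute constants. The answer is an optimization problem over doubly stochastic matrices of bounded entropy. It gives a two-sided version of the Montgomery-Smith–Semenov theorem in every rearrangement invariant space, with no hypothesis on the space or on $X$. The same method determines all moments of the signed sum $\sum_i a_{i\pi(i)}$ up to absolute constants. It also gives a deterministic necessary and sufficient condition for the original Montgomery-Smith–Semenov inequality.

## 1. Introduction

Throughout, $a$ is a real $n\times n$ matrix and $\pi$ is a uniform permutation of $\{1,\dots,n\}$. The norm $\|\cdot\|_X$ on $\mathbb R^n$ is invariant under permutations and sign changes, and $\|e_1\|_X=1$. Put
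$$T_Xa=\|(a_{i\pi(i)})_{i\le n}\|_X,\qquad T_q=T_{\ell_q}.$$
Let $a_1^*\ge\dots\ge a_{n^2}^*$ be the ordered numbers $|a_{ij}|$. For $0<t<1$ put
$$Ua(t)=a^*_{\lfloor nt\rfloor+1},\qquad p_t=\log(e/t),\qquad \tau_q(a)=\Big(\frac1n\sum_{k>n}(a_k^*)^q\Big)^{1/q}.$$

We write $Y^*$ for the right-continuous decreasing rearrangement of $|Y|$, and $Y^{**}(t)=t^{-1}\int_0^tY^*$. As in [MS], rearrangement invariant (r.i.) spaces on $(0,1)$ are maximal or minimal and satisfy $\|1\|_E=1$. The constants $c,C$, and those implicit in $\asymp$, are absolute. Operations such as $|a|\wedge M$ act entrywise.

### 1.1. Previous results

Building on Kwapień–Schütt [KS], Schütt [Sc] and Semenov [Se], Montgomery-Smith and Semenov [MS] studied the inequality
$$\|T_qa\|_E\le C_{E,q}\big(\|Ua\|_E+\tau_q(a)\big),\tag{1.1}$$
whose reverse always holds. They proved (1.1) when $E$ contains some $L_p$ with $p<\infty$, and characterized the Lorentz spaces in which it holds. They also estimated $\mathbb E\,T_Xa$ under a $D^*$-convexity assumption. The strongest later results that I know are the following.

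* Astashkin, Zanin, Semenov and Sukochev [AZSS] proved that (1.1) holds for $q=1$ exactly when $E$ has the Kruglov property, that is, when $E$ is stable under compound Poisson summation. Their proof compares distributions for diagonal matrices, and this comparison can also be applied to $q$-th powers.
* For independent variables, analogues of (1.1) with general $X$ were proved by Montgomery-Smith [M] and Junge [J]. See [JSXZ] for the most general versions, which need Kruglov-type hypotheses. Junge showed that in $L_p$ the optimal gap between the upper and lower bounds has order $p/\log(ep)$.
* For signed sums $\sum_i a_{i\pi(i)}$ there are upper bounds of Bernstein type [Ch, ACW, BDR, Al] and of Bennett type [P, ZXDH]. For sums of *independent* variables, matching upper and lower bounds with absolute constants are due to Latała [L] and to Hitczenko and Montgomery-Smith [HM].

No expression depending only on $(a_k^*)$ can give a uniform two-sided estimate. The identity matrix has the same rearrangement as a matrix with one row of ones and zeros elsewhere. For the first, $\|T_1a\|_p\asymp p/\log(ep)$ when $1\le p\le n$. For the second, $T_1a\equiv1$. A complete answer must therefore use the positions of the entries.

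### 1.2. New results

For a doubly stochastic matrix $b$, let
$$H(b)=\sum_{i,j}b_{ij}\log(nb_{ij}),\qquad \mathcal B_p=\{b\text{ doubly stochastic}:H(b)\le p\}.$$
Regard $b$ as a measure of mass $n$ on the cells $(i,j)$. Let $a_b^*$ be the decreasing rearrangement of $|a|$ with respect to this measure. Define
$$\|a\|_{X,b}=\Big\|\Big(\int_{k-1}^k a_b^*\Big)_{k\le n}\Big\|_X,\qquad \Psi_X(a,p)=\max_{b\in\mathcal B_p}\|a\|_{X,b}.$$
For example, $\|a\|_{\ell_1,b}=\sum|a_{ij}|b_{ij}$. Finally, put $M_p=16\|Ua\|_p$.

**Theorem 1.** *For arbitrary $n$, $a$ and $X$, let*
$$G(t)=\Psi_X\big(|a|\wedge Ua(t),\ \log(e/t)\big).$$

*(a) For every $0<t<1$,*
$$\mathbb P\big(T_Xa>84\,G(t)\big)\le2t,\qquad \mathbb P\Big(T_Xa\ge\frac{G(t)}{20480}\Big)>\frac{t}{10^4}.$$

*(b) For every r.i. space $E$, we have $\|T_Xa\|_E\asymp\|G\|_E$.*

*(c) For every $1\le p<\infty$, we have $\|T_Xa\|_p\asymp M_p+\Psi_X(|a|\wedge M_p,\,p)$.*

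Thus no Kruglov or convexity hypothesis is needed, and there is no gap of order $p/\log p$. The numerical constants have not been optimized.

For signed sums, we may assume that all row and column sums of $a$ vanish. Indeed, centering the rows and columns only subtracts the mean from the sum. Let $a^{[M]}$ be $a$ with its entries clipped to $[-M,M]$, and put
$$\Delta(a,p)=\max_{b\in\mathcal B_p}\Big|\sum_{i,j}a_{ij}\big(b_{ij}-\tfrac1n\big)\Big|.$$

**Theorem 2.** *Suppose that $a$ has zero row and column sums, and let $S=\sum_i a_{i\pi(i)}$.*

*(a) For every $1\le p<\infty$, we have $\|S\|_p\asymp M_p+\Delta(a^{[M_p]},p)$.*

*(b) For $0<t<1$ and $M=(Ua)^{**}(t)$, we have $S^{**}(t)\asymp M+\Delta(a^{[M]},p_t)$.*

*(c) For $p\ge1$, we have $\mathbb P(|S|>2\Delta(a,p))\le2e^{-p}$. If $\Delta(a,p)\ge C\max|a_{ij}|$, then also $\mathbb P(|S|\ge c\,\Delta(a,p))\ge e^{-Cp}$.*

This is a permutation counterpart of Latała's theorem. To my knowledge, Theorems 1 and 2 are the first estimates of these quantities that are sharp up to absolute constants for each matrix and all $p$. This applies already to $X=\ell_1$.

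The last result decides when the simpler estimate (1.1) is valid. Define
$$\mathcal R_qf(t)=\sup_{t\le s<1}f^*(s)\left(\frac{\log(e/t)}{\log(e/s)+\log\log(e/t)}\right)^{1/q}.$$

**Theorem 3.** *Let $1\le q<\infty$, and let $E,F$ be r.i. spaces with the Fatou property. Let $A\in(0,\infty]$ be the best constant such that*
$$\|T_qa\|_F\le A\big(\|Ua\|_E+\tau_q(a)\big)\quad\text{for all }n\text{ and }a.$$
*Then $A\asymp\sup_{\|f\|_E\le1}\|\mathcal R_qf\|_F$. In particular, (1.1) holds if and only if $\mathcal R_q$ is bounded on $E$.*

The Fatou assumption loses nothing, since passing to $E''$ and $F''$ preserves the norms of bounded functions.

For $X=\ell_1$, and for $\Delta$, the optimization problems are entropy-constrained transport problems in the sense of Cuturi [Cu]. They have the dual form
$$\max_{b\in\mathcal B_p}\sum a_{ij}b_{ij}=\inf_{\lambda>0,\ v\in\mathbb R^n}\Big\{\lambda p+\sum_jv_j+\lambda\sum_i\log\Big(\frac1n\sum_je^{(a_{ij}-v_j)/\lambda}\Big)\Big\}.$$
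To see this, introduce multipliers for the entropy and column constraints, apply the minimax theorem on the row-stochastic matrices, and maximize in each row. Since $(T_qa)^q=T_1(|a|^q)$, this formula also describes every $T_q$.

**Sources of the method.** The functional $H$ is the discrete form of the large deviation rate function for permutations [T, KKRW]. Truncation at a level depending on $t$ follows [HM]. The construction in Lemma 6 is a simple form of contention resolution, as in [FV]. Apart from textbook facts, the proofs use only the permanent inequality of Carlen, Lieb and Loss [CLL, Theorem 1.1]: for nonnegative functions $f_i$,
$$\mathbb E\prod_if_i(\pi(i))\le\prod_i\Big(\frac1n\sum_jf_i(j)^2\Big)^{1/2}.\tag{1.2}$$

## 2. Preliminaries

### 2.1. Level sets and scaling

Let $\bar b$ be the matrix with all entries $1/n$. Write
$$N_b(\lambda)=\sum_{|a_{ij}|>\lambda}b_{ij},\qquad N=N_{\bar b},\qquad u=a^*_{\bar b}.$$
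Thus $u=Ua$ on $(0,1)$, and $u(s)>\lambda$ if and only if $s<N(\lambda)$.

Let $\mathcal W$ be the set of vectors $w_1\ge\dots\ge w_n\ge0$ in the dual unit ball of $X$. To $w\in\mathcal W$ associate the piecewise linear function $W$ with $W(0)=0$ and $W(k)=w_1+\dots+w_k$, constant after $n$. It is concave and nondecreasing, and $W(x)\le x$. By duality and the layer-cake formula,
$$\|z\|_X=\max_{w\in\mathcal W}\sum_kw_kz_k^*,\qquad \sum_kw_kz_k^*=\int_0^\infty W\big(\#\{i:|z_i|>\lambda\}\big)\,d\lambda,\tag{2.1}$$
$$\|a\|_{X,b}=\max_{w\in\mathcal W}\int_0^\infty W(N_b(\lambda))\,d\lambda.\tag{2.2}$$

With $h(x)=x\log x-x+1\ge0$, we have
$$H(b)=\frac1n\sum_{i,j}h(nb_{ij}).$$
Hence $H$ is convex and $H(\bar b)=0$. If $s\ge1$ and $b\in\mathcal B_{sp}$, then $b/s+(1-1/s)\bar b\in\mathcal B_p$. Since $W(x/s)\ge W(x)/s$, it follows that
$$\Psi_X(a,sp)\le s\Psi_X(a,p),\qquad \Delta(a,sp)\le s\Delta(a,p)\qquad(s\ge1).\tag{2.3}$$

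For $p\ge1$, we will also use
$$\mathbb P(|Y|>sB)\le2e^{-sp}\ \text{ for all }s\ge1\quad\Longrightarrow\quad\|Y\|_p\le2B.\tag{2.4}$$
This holds because $1+2\int_1^\infty ps^{p-1}e^{-sp}ds\le1+2pe^{-p}\le2$.

Finally, recall that for $s\ge1$ the dilation $f\mapsto f(\cdot/s)$ has norm at most $s$ on every r.i. space.

### 2.2. The largest entries

Let $z_1\ge\dots\ge z_n$ be the ordered numbers $|a_{i\pi(i)}|$. Part (i) below is the classical estimate behind [KS, Se].

**Lemma 4.**

*(i) For $0<t<1$, we have $\mathbb P(z_1>u(t))\le t$ and $\mathbb P(z_1\ge u(t))>t/2$. Consequently, $\|z_1\|\le\|Ua\|\le2\|z_1\|$ in every r.i. norm.*

*(ii) $\mathbb P(z_k>\lambda)\le(e^2N(\lambda)/k)^k$.*

*(iii) For $p\ge1$, we have $\|T_1((|a|-M_p)_+)\|_p\le M_p$.*

*Proof.* (i) The first bound is the union bound. For the second, take the $m=\lfloor nt\rfloor+1\le n$ largest cells. For $n\ge2$, the graph of $\pi$ meets one of them with probability at least
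$$\frac mn-\binom m2\frac1{n(n-1)}\ge\frac m{2n}>\frac t2.$$
The case $n=1$ is trivial.

(ii) The probability is at most $\binom{nN(\lambda)}k(n-k)!/n!$. Now use $\binom mk\le(em/k)^k$ and $n!/(n-k)!\ge(n!)^{k/n}\ge(n/e)^k$.

(iii) Let $r=\|Ua\|_p$, which we may assume is positive. Since $a_n^*\le r$, we have $N(\lambda)\le(r/\lambda)^p$ for $\lambda\ge r$. By (ii), for $k\ge2$,
$$\mathbb E(z_k-16r)_+^p\le\int_{16r}^\infty p\lambda^{p-1}\Big(\frac{8r}\lambda\Big)^{pk}d\lambda=\frac{(16r)^p2^{-pk}}{k-1}.$$
Also $\|z_1\|_p\le r$. Summing the norms gives the bound $9r\le M_p$. ∎

### 2.3. From events to matrices and back

**Lemma 5.** *For a nonempty event $A$, the doubly stochastic matrix $b^A_{ij}=\mathbb P(\pi(i)=j\mid A)$ satisfies $H(b^A)\le2\log(1/\mathbb P(A))$.*

*Proof.* Apply (1.2) with $f_i(j)=(nb^A_{ij})^{1/2}$. By Jensen's inequality,
$$1\ge\mathbb P(A)\,\mathbb E\Big[\prod_if_i(\pi(i))\,\Big|\,A\Big]\ge\mathbb P(A)\,e^{H(b^A)/2}.\qquad∎$$

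In the other direction, a doubly stochastic matrix $b$ defines a random permutation $\sigma$ as follows.

1. Each row $i$ independently proposes a column $J_i$, with $\mathbb P(J_i=j)=b_{ij}$.
2. Each column that receives proposals accepts one of them uniformly at random, independently of the other columns. Let $K$ be the set of accepted rows, and put $\sigma(i)=J_i$ for $i\in K$.
3. The remaining rows and columns are matched uniformly at random.

Write $D(\cdot\|\cdot)$ for the relative entropy of two laws.

**Lemma 6.** *We have $D(\sigma\|\pi)\le H(b)$. Moreover, $\mathbb P(i\in K\mid J_i=j)\ge1/2$ whenever $b_{ij}>0$.*

*Proof.* Steps 2 and 3 define a Markov kernel that does not depend on $b$ and commutes with relabelling the columns. It therefore sends independent uniform proposals to a uniform permutation. The relative entropy of $(J_i)$ with respect to independent uniform proposals is $H(b)$. The data processing inequality gives the first claim.

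Given $J_i=j$, the number $Z$ of other proposals to $j$ has mean $1-b_{ij}\le1$. The acceptance probability is $\mathbb E(1+Z)^{-1}$, which is at least $1/2$ by Jensen's inequality. ∎

**Lemma 7.** *If $\mu(A)\ge\alpha>0$ and $D(\mu\|\nu)\le\alpha p$, then $\nu(A)\ge\alpha e^{-1-p}$.*

*Proof.* Put $m=\mu(A)$. Data processing gives
$$\alpha p\ge m\log\frac m{\nu(A)}+(1-m)\log(1-m)\ge m\log\frac m{\nu(A)}-m.$$
Rearrange and use $m\ge\alpha$. ∎

## 3. Proof of Theorem 1

**Proposition 8.** *For $p\ge1$, we have $\mathbb P(T_Xa>84\,\Psi_X(a,p))\le e^{-p}$.*

*Proof.* Let $m=\min(\lceil p\rceil,n)$. We treat the largest $m$ coordinates and the remaining coordinates separately.

*The remaining coordinates.* By Lemma 4(ii),
$$\mathbb P(z_k>u(k/64))\le(e^2/64)^k\le e^{-2k}.$$
Hence, outside an event of probability at most $e^{-p}/2$, we have $z_k\le u(k/64)$ for all $m<k\le n$. In that case
$$\#\{k>m:z_k>\lambda\}\le64N(\lambda)\quad\text{for all }\lambda>0.$$
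By (2.1) and (2.2),
$$\|(z_k)_{k>m}\|_X\le64\|a\|_{X,\bar b}\le64\Psi_X(a,p).$$

*The largest coordinates.* Fix $w\in\mathcal W$, and let
$$A_w=\Big\{\sum_kw_kz_k>\Psi_X(a,10p)\Big\}.$$
Suppose that $\mathbb P(A_w)>e^{-5p}$. Then $b=b^{A_w}$ belongs to $\mathcal B_{10p}$ by Lemma 5. Concavity of $W$ gives
$$\mathbb E\Big[\sum_kw_kz_k\,\Big|\,A_w\Big]\le\int_0^\infty W(N_b(\lambda))\,d\lambda\le\Psi_X(a,10p),$$
a contradiction. So $\mathbb P(A_w)\le e^{-5p}$.

The dual unit ball of $(\mathbb R^m,\|\cdot\|_X)$ has a $\frac12$-net with at most $5^m$ elements. Extend these vectors by zeros and take their decreasing rearrangements. This gives a set $\mathcal N\subset\mathcal W$ with $|\mathcal N|\le5^m$ and
$$\|(z_k)_{k\le m}\|_X\le2\max_{w\in\mathcal N}\sum_kw_kz_k.$$
Outside an event of probability at most $5^{2p}e^{-5p}\le e^{-p}/2$, the right side is at most $2\Psi_X(a,10p)\le20\Psi_X(a,p)$.

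Adding the two bounds proves the proposition. ∎

**Proposition 9.** *Let $\alpha=1/1280$ and $p\ge1$. If $|a_{ij}|\le M$ for all $i,j$ and $\alpha\Psi_X(a,p)>M$, then*
$$\mathbb P\big(T_Xa\ge\alpha\Psi_X(a,p)/16\big)\ge\alpha e^{-1-p}.$$

*Proof.* Put $V=\Psi_X(a,\alpha p)$. By (2.3), $V\ge\alpha\Psi_X(a,p)>M$. Choose $b\in\mathcal B_{\alpha p}$ and $w\in\mathcal W$ with $V=\int_0^\infty W(N_b(\lambda))\,d\lambda$. Construct $J$, $K$ and $\sigma$ from $b$. Set
$$Z_\lambda=\#\{i:|a_{iJ_i}|>\lambda\},\qquad Y_\lambda=\#\{i\in K:|a_{iJ_i}|>\lambda\},\qquad Q=\int_0^\infty W(Y_\lambda)\,d\lambda.$$
By (2.1), $Q\le\|(a_{i\sigma(i)})_i\|_X$.

*First moment.* Fix $\lambda$ and write $x=N_b(\lambda)$. Lemma 6 gives $\mathbb EY_\lambda\ge x/2$. Independence of the proposals gives $\mathbb EY_\lambda^2\le\mathbb EZ_\lambda^2\le x(x+1)$. For $y\ge0$ and $r>0$,
$$W(y)\ge\frac{W(r)}r\min(y,r)\ge\frac{W(r)}r\Big(y-\frac{y^2}{4r}\Big).$$
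Taking $r=x+1$, we obtain
$$\mathbb EW(Y_\lambda)\ge\frac{x\,W(x+1)}{4(x+1)}\ge\frac{W(x)}8.$$
The last step uses monotonicity if $x\ge1$, and also $W(x)=xW(1)$ if $x\le1$. Thus $\mathbb EQ\ge V/8$.

*Second moment.* Let $g(\lambda)=W(N_b(\lambda))/N_b(\lambda)\in[0,1]$, with $0/0=0$. By concavity,
$$W(Z_\lambda)\le W(N_b(\lambda))+g(\lambda)Z_\lambda\quad\text{almost surely}.$$
Therefore $Q\le V+\sum_i\xi_i$, where $\xi_i=\int_0^{|a_{iJ_i}|}g$. The $\xi_i$ are independent, take values in $[0,M]$, and satisfy $\sum_i\mathbb E\xi_i=V$. Hence
$$\mathbb EQ^2\le4V^2+MV\le5V^2.$$

The Paley–Zygmund inequality now gives $\mathbb P(Q\ge V/16)\ge1/1280=\alpha$. Since $D(\sigma\|\pi)\le\alpha p$, Lemma 7 finishes the proof. ∎

*Proof of Theorem 1.* (a) Let $a'=|a|\wedge u(t)$. By Lemma 4(i), $T_Xa=T_Xa'$ outside an event of probability at most $t$. Proposition 8, applied to $a'$ with $p=p_t$, gives the first inequality.

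If $\alpha G(t)\le u(t)$, the second inequality follows from $T_Xa\ge z_1$ and Lemma 4(i). Otherwise apply Proposition 9 to $a'$, and use $T_Xa\ge T_Xa'$. The resulting probability is at least $\alpha t/e^2>10^{-4}t$.

(b) The function $G$ is bounded and piecewise monotone, hence measurable. By (a),
$$(T_Xa)^*(t)\le84\,G(t/2),\qquad G(t)\le20480\,(T_Xa)^*(t/10^4).\tag{3.1}$$
Now use the bound on dilations.

(c) Let $a'=|a|\wedge M_p$ and $B=\Psi_X(a',p)$. Proposition 8, (2.3) and (2.4) give $\|T_Xa'\|_p\le168B$. Since
$$T_Xa\le T_Xa'+T_1((|a|-M_p)_+),$$
Lemma 4(iii) proves the upper bound.

For the lower bound, Lemma 4(i) gives $M_p\le32\|T_Xa\|_p$. This suffices if $\alpha B\le M_p$. Otherwise Proposition 9 gives
$$\|T_Xa\|_p\ge\frac{\alpha B}{16}\big(\alpha e^{-1-p}\big)^{1/p}\ge\frac{\alpha^2B}{16e^2}.\qquad∎$$

**Remark.** The rearrangement bounds of the earlier theory follow quickly. For $b\in\mathcal B_p$, Jensen's inequality gives $N\,h(N_b/N)\le p$ wherever $N>0$. Hence $N_b\le\Lambda\max(N,1)$ with $\Lambda=Cp/\log(ep)$. By (2.2),
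$$\Psi_X(|a|\wedge M,p)\le\Lambda\big(M+\|a\|_{X,\bar b}\big).$$
Also $\|a\|_{X,\bar b}\le\|Ua\|_1+\|(a^*_{kn})_{k\le n}\|_X$. Thus
$$\|T_Xa\|_p\le\frac{Cp}{\log(ep)}\Big(\|Ua\|_p+\|(a^*_{kn})_{k\le n}\|_X\Big).$$
This is the permutation form of Junge's bound. For $p=1$ it is the upper bound of [MS, Theorem 27] without $D^*$-convexity.

## 4. Proof of Theorem 2

We may assume $a\ne0$, so $n\ge2$. We prove (a) and (b) together, with the following conventions.

* In case (a), $\|Y\|=\|Y\|_p$ and $M=M_p$.
* In case (b), $\|Y\|=Y^{**}(t)$, $p=p_t$ and $M=(Ua)^{**}(t)$.

In both cases $\|\cdot\|$ is an r.i. norm for which conditional expectations are contractions. Moreover, $M\le16\|Ua\|$ and $\mathbb E|Y|\le\|Y\|\le e\|Y\|_p$. For $0<\beta\le1$,
$$\mathbb P(|Y|\ge\lambda)\ge\beta e^{-p}\quad\Longrightarrow\quad\|Y\|\ge\beta\lambda/e.\tag{4.1}$$

**Step 1: the upper bound.** Let $a'$ be any real matrix, and let $S'=\sum_ia'_{i\pi(i)}$. For every nonempty event $A$,
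$$\mathbb E[S'-\mathbb ES'\mid A]=\sum_{i,j}a'_{ij}\big(b^A_{ij}-\tfrac1n\big).$$
By Lemma 5, each of the two events $\{\pm(S'-\mathbb ES')>\Delta(a',2r)\}$ therefore has probability at most $e^{-r}$. With (2.3) and (2.4), this gives
$$\mathbb P\big(|S'-\mathbb ES'|>2\Delta(a',r)\big)\le2e^{-r},\qquad\|S'-\mathbb ES'\|_r\le4\Delta(a',r)\qquad(r\ge1).\tag{4.2}$$

Take $a'=a^{[M]}$ and $S''=S-S'$. Then $|S''|\le T_1((|a|-M)_+)$. In case (a), Lemma 4(iii) gives $\|S''\|\le M$. In case (b), we have $M\ge u(t)$, so
$$\|S''\|\le\frac{\mathbb E|S''|}t\le\frac1t\int_0^\infty(u-M)_+\le\frac1t\int_0^tu=M.$$
Since $\mathbb ES=0$, we conclude that $\|S\|\le4e\,\Delta(a^{[M]},p)+2M$.

**Step 2: inserting random signs.** For a set $I$ of rows, put $S_I=\sum_{i\in I}a_{i\pi(i)}$. We claim that
$$S_I=\mathbb E[S\mid\pi|_I]-\frac{|I|}n\,\mathbb E[S\mid\pi(I)].\tag{4.3}$$
This is clear if $|I|\in\{0,n\}$. Otherwise let $k=|I|$ and $B=\sum_{i\in I,\,j\in\pi(I)}a_{ij}$. Since the row and column sums vanish, the complementary block also has sum $B$. Thus
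$$\mathbb E[S\mid\pi|_I]=S_I+\frac B{n-k},\qquad\mathbb E[S\mid\pi(I)]=\frac Bk+\frac B{n-k},$$
which proves (4.3).

Let $\varepsilon_i$ be independent uniform signs, independent of $\pi$. For a matrix $d$, write $R_d=\sum_i\varepsilon_id_{i\pi(i)}$. Apply (4.3) to $I=\{i:\varepsilon_i=1\}$ and to its complement. This gives
$$R_a=\mathbb E[S\mid\varepsilon,\pi|_I]-\mathbb E[S\mid\varepsilon,\pi|_{I^c}]+\Big(1-\frac{2|I|}n\Big)\mathbb E[S\mid\varepsilon,\pi(I)].$$
Hence $\|R_a\|\le3\|S\|$. Since $\mathbb E[\,|R_a|\mid\pi]\ge z_1$, Lemma 4(i) yields
$$\|Ua\|\le6\|S\|.\tag{4.4}$$

Now let $|d|\le|a|$. Given $(\pi,\varepsilon)$, choose independent signs $\zeta_i$ with means $d_{i\pi(i)}/a_{i\pi(i)}$, where $0/0=0$. Then $\sum_i\varepsilon_i\zeta_ia_{i\pi(i)}$ has the law of $R_a$ and has conditional expectation $R_d$. Therefore
$$\|R_d\|\le3\|S\|.\tag{4.5}$$

**Step 3: the lower bound.** We show that, for every truncation level $M>0$,
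$$\Delta(a^{[M]},p)\le C(M+\|S\|).\tag{4.6}$$
Put $d=|a|\wedge M$ and $v^2=n^{-1}\sum d_{ij}^2$. We have
$$\mathbb ER_d^2=v^2,\qquad\mathbb ER_d^4\le3\,\mathbb E\Big(\sum_id_{i\pi(i)}^2\Big)^2\le3(M^2v^2+2v^4).$$
If $v\ge M$, Hölder's inequality gives $\mathbb E|R_d|\ge v/3$. So in all cases, by (4.5),
$$v\le M+9\|S\|.\tag{4.7}$$

Let $b^0\in\mathcal B_{p/256}$ attain $\Delta(a^{[M]},p/256)$. Define
$$b=\frac{b^0+\bar b}2,\qquad\theta_{ij}=\frac{|b^0_{ij}-1/n|}{b^0_{ij}+1/n},\qquad V=\sum b_{ij}\theta_{ij}d_{ij}=\frac12\sum d_{ij}\big|b^0_{ij}-\tfrac1n\big|.$$
By (2.3), $\Delta(a^{[M]},p)\le512V$. If $V\le\max(M,v)$, then (4.6) follows from (4.7). Assume therefore that $V>\max(M,v)$.

Construct $J$, $K$ and $\sigma$ from $b$. Given these, choose independent signs $\eta_i$ with means $\theta_{iJ_i}1_{\{i\in K\}}$. A sign with mean $\theta$ has relative entropy at most $\theta^2$ with respect to a uniform sign. The chain rule, convexity of relative entropy and Lemma 6 give
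$$D\big((\sigma,\eta)\,\|\,(\pi,\varepsilon)\big)\le H(b)+\sum b_{ij}\theta_{ij}^2\le\tfrac32H(b^0)\le\frac p{128}.\tag{4.8}$$
The middle inequality uses $H(b)\le H(b^0)/2$ and $h(x)\ge(x-1)^2/(2(x+1))$. The latter follows from Taylor's formula, since $h''(x)=1/x$.

Let $Z=\sum_{i\in K}\eta_id_{iJ_i}$. Lemma 6 gives $\mathbb EZ\ge V/2$. Averaging first over the signs, and using $b_{ij}\le1/n+b_{ij}\theta_{ij}$, we get
$$\mathbb EZ^2\le\mathbb E\Big(\sum_i\theta_{iJ_i}d_{iJ_i}\Big)^2+\sum b_{ij}d_{ij}^2\le(V^2+MV)+(v^2+MV)\le4V^2.$$
By Cauchy–Schwarz, $V/2\le V/4+2V\,\mathbb P(Z\ge V/4)^{1/2}$. So $\mathbb P(Z\ge V/4)\ge1/64$.

Given $J$, $K$, $\sigma$ and $(\eta_i)_{i\in K}$, the sum over $i\notin K$ is symmetric. Thus
$$\mathbb P\Big(\sum_i\eta_id_{i\sigma(i)}\ge V/4\Big)\ge\frac1{128}.$$
Lemma 7 and (4.8) now give $\mathbb P(R_d\ge V/4)\ge e^{-1-p}/128$. By (4.1) and (4.5), $V\le C\|S\|$. This proves (4.6). Together with (4.4), it completes (a) and (b).

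**Step 4: part (c).** The upper estimate is contained in (4.2). For the lower estimate, use (4.6) with the $L_p$ norm and $M=\max|a_{ij}|$. If $\Delta(a,p)/M$ exceeds a sufficiently large absolute constant, then $\|S\|_p\ge c\,\Delta(a,p)$. On the other hand, (4.2) and (2.3) give $\|S\|_{2p}\le8\Delta(a,p)$. The Paley–Zygmund inequality, applied to $|S|^p$, finishes the proof. ∎

## 5. Proof of Theorem 3

Write $\kappa(s,t)=p_t/\log(ep_t/s)$, so that
$$\mathcal R_1f(t)=\sup_{t\le s<1}\kappa(s,t)f^*(s).$$
The function $\kappa$ is nonincreasing in $t$, so $\mathcal R_qf$ is nonincreasing. We first prove pointwise estimates for $q=1$, with $G$ taken for $X=\ell_1$. They pass to general $q$ through
$$(T_qa)^q=T_1(|a|^q),\qquad(\mathcal R_qf)^q=\mathcal R_1(|f|^q).$$

**Upper bound for $A$.** Let $a\ne0$ and fix $t$. Put
$$p=p_t,\qquad\rho=\mathcal R_1(Ua+\tau_1(a))(t),\qquad\lambda=\frac{2\rho}p,\qquad y_0=\tfrac12\log(ep),\qquad g=u\wedge u(t).$$
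By the definition of $\rho$,
$$g(s)\le\frac\lambda2\log\frac{ep}s\quad(0<s<1),\qquad a_n^*+\tau_1(a)\le\lambda y_0.$$
The first bound gives $\int_0^1e^{g/\lambda}\le2\sqrt{ep}$.

On $[1,\infty)$ we have $g\le\lambda y_0$, and $\int_1^\infty g=\tau_1(a)\le\lambda y_0$. Since $e^y-1\le(y/y_0)e^{y_0}$ on $[0,y_0]$, it follows that $\int_1^\infty(e^{g/\lambda}-1)\le\sqrt{ep}$.

Apply Young's inequality $xy\le h(x)+e^y-1$ with $x=nb_{ij}$ and $y=(|a_{ij}|\wedge u(t))/\lambda$. Summing, and maximizing over $b\in\mathcal B_p$, gives
$$G(t)\le\lambda\Big(p+\int_0^\infty(e^{g/\lambda}-1)\Big)\le\lambda(p+3\sqrt{ep})\le12\rho.$$
By (3.1), applied to $|a|^q$, we obtain for every $q\ge1$
$$(T_qa)^*(t)\le C\,\mathcal R_q\big(Ua+\tau_q(a)\big)(t/2).$$
Hence $A\le C\sup_{\|f\|_E\le1}\|\mathcal R_qf\|_F$.

**Lower bound for $A$.** Assume $A<\infty$. Let $f=f^*$ be a dyadic step function. For every sufficiently large power of two $n$, there is a diagonal matrix $a$ with nonnegative, nonincreasing diagonal such that $Ua=f$. For this matrix $\tau_q(a)=0$.

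Fix $t$ with $p:=p_t\le nt^2$, and fix $s\in[t,1)$. Put
$$m=\lfloor ns\rfloor+1,\qquad\kappa=\kappa(s,t)\le p,\qquad\gamma=\kappa/m.$$
Then $n\gamma/m\le p/(ns^2)\le1$. Therefore
$$b_{ij}=\frac1n+\gamma\Big(1_{\{i=j\}}-\frac1m\Big)1_{\{i,j\le m\}}$$
is doubly stochastic. We have $h(1+y)\le y\log(1+y)$ for $y\ge0$, and $h(1-y)\le y^2$ for $0\le y\le1$. Hence
$$H(b)\le m\gamma\log(1+n\gamma)+n\gamma^2\le\kappa\log(1+p/s)+\kappa\le2p.$$

The first $m$ diagonal cells have $b$-mass $m/n+\kappa-\gamma\ge\kappa$. On these cells $a\wedge u(t)\ge f(s)$. By (2.3), $2G(t)\ge\kappa f(s)$. Taking the supremum over $s$ gives $\mathcal R_1f(t)\le2G(t)$.

Apply this to $f^q$ and use (3.1). We obtain
$$\big\|1_{\{t:\ p_t\le nt^2\}}\,\mathcal R_qf\big\|_F\le C\|T_qa\|_F\le CA\|f\|_E.$$
Letting $n\to\infty$ and using the Fatou property gives $\|\mathcal R_qf\|_F\le CA\|f\|_E$.

For general $f\in E$, choose nonincreasing right-continuous dyadic step functions with $0\le f_k\uparrow f^*$ pointwise. Then $\mathcal R_qf_k\uparrow\mathcal R_qf$, and the Fatou property completes the proof. ∎

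**Example.** The norm of $\exp L_r$ is equivalent to $\sup_sf^*(s)p_s^{-1/r}$. If $r\le q$ and $f^*(s)\le p_s^{1/r}$, then
$$\mathcal R_qf(t)\le\sup_{s\ge t}p_s^{1/r-1/q}p_t^{1/q}=p_t^{1/r}.$$
If $r>q$, then $\mathcal R_q1(t)=(p_t/\log(ep_t))^{1/q}$ does not belong to $\exp L_r$. So (1.1) holds in $\exp L_r$ exactly when $r\le q$. This includes the endpoint left undecided in [MS, Theorem 19], which for $q=1$ appears in [AZSS].
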